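\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hn}{\widehat{\nabla}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Transportation inequalities for SDEs with H\"older diffusion]{Quadratic transportation inequalities for SDEs with H\"older diffusion coefficient and singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the multidimensional equation
\[
dX(t)=b(t,X)\,dt+\sigma(t,X(t))\,dW(t),\qquad X(0)=x,
\]
with $\sigma$ bounded and uniformly elliptic. We prove that the law of $X$ satisfies Talagrand's quadratic transportation inequality for the uniform distance when $\sigma$ is H\"older continuous in space, of any positive order, and $|b|^2$ is dominated by a function of Kato class. The drift may depend on the whole past, the horizon is arbitrary, and no strong solution need exist. Sobolev coefficients with uniformly local bounds are covered as well. We also show that the inequality can fail when $b=0$ and $\sigma$ is smooth and uniformly continuous.
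\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d\ge1$ and $T>0$. Equip $\Omega=C([0,T],\R^d)$ with the uniform norm, and let $X$ be the coordinate process. For Borel probability measures $\mu,\nu$ on $\Omega$ set
\[
\W_2^2(\nu,\mu):=\inf_\pi\int\|\omega-\omega'\|_\infty^2\,\pi(d\omega,d\omega')
\quad\text{and}\quad
H(\nu|\mu):=\int\log\frac{d\nu}{d\mu}\,d\nu,
\]
where $\pi$ runs over the couplings of $\nu$ and $\mu$, and $H(\nu|\mu)=\infty$ unless $\nu\ll\mu$. We say that $\mu$ satisfies $T_2(C)$ if
\[
\W_2^2(\nu,\mu)\le C H(\nu|\mu)\quad\text{for every }\nu.
\]
Inequalities of this kind go back to Marton \cite{Mar} and Talagrand \cite{Tal}. The quadratic one is equivalent to dimension-free Gaussian concentration \cite{Goz} and implies the Poincar\'e inequality \cite{OV}.

We study this property for the law of
\begin{equation}\label{sde}
X(t)=x+\int_0^t b(s,X)\,ds+\int_0^t\sigma(s,X(s))\,dW(s),\qquad t\in[0,T],
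\end{equation}
where $b:[0,T]\times\Omega\to\R^d$ is progressively measurable and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ is Borel. A \emph{solution} is a weak solution with $\int_0^T|b(t,X)|^2dt<\infty$ almost surely. Put $a:=\sigma\sigma^*$, and let $\gamma_v$ be the centered Gaussian density with covariance $vI$. Our main result is the following.

\begin{theorem}\label{main}
Assume the following conditions.
\begin{itemize}
\item[(A1)] $\Lambda^{-1}I\le a\le\Lambda I$ for some $\Lambda\ge1$, and $\lim_{z\to y}\sup_t|a(t,z)-a(t,y)|=0$ for every $y$.
\item[(A2)] There are $\alpha\in(0,1]$, $r\in(2/\alpha,\infty)$, $K<\infty$ and a Borel function $\kappa$ with values in $[0,\infty]$ such that
\[
|a(t,z)-a(t,y)|\le\kappa(t,y)|z-y|^\alpha\quad\text{and}\quad\sup_y\|\kappa(\cdot,y)\|_{L^r(0,T)}\le K.
\]
\item[(A3)] $|b(t,\omega)|\le B(t,\omega(t))$ for a Borel function $B$ such that
\[
\mathcal K(h):=\sup_{s,z}\int_s^{(s+h)\wedge T}\!\!\int_{\R^d}B(t,y)^2\gamma_{2\Lambda(t-s)}(y-z)\,dy\,dt\longrightarrow0\quad\text{as }h\to0.
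\]
\end{itemize}
Then \eqref{sde} has a solution, unique in law, and
\[
\text{the law $\mu_x$ of $X$ satisfies $T_2(C)$}
\]
with $C$ depending only on $d,T,\Lambda,\alpha,r,K$ and the function $\mathcal K$. In particular $C$ does not depend on $x$.
\end{theorem}

Condition (A2) holds if $\sigma$ is H\"older continuous in space, uniformly in time. To describe other cases, let $\widetilde L^q_p$ be the space of functions $f$ with $\sup_y\|f1_{\{|\cdot-y|<1\}}\|_{L^q([0,T],L^p)}<\infty$, where $p,q\in[2,\infty)$ and $d/p+2/q<1$. If $|\nabla\sigma|\in\widetilde L^q_p$, Morrey's inequality gives (A2) with $\alpha=1-d/p$ and $r=q$. If $B\in\widetilde L^q_p$, H\"older's inequality gives $\mathcal K(h)\le Ch^{1-d/p-2/q}$, and (A3) follows. Bounded drifts always satisfy (A3). The theorem thus applies to equations without a strong solution, such as Tsirelson's equation and those of Barlow \cite{Bar}.

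Condition (A2) cannot be dropped, nor replaced by a local version.

\begin{theorem}\label{counter}
Let $d=1$, $b=0$ and $x=0$. There is a uniformly continuous $\sigma\in C^\infty([0,\infty)\times\R)$ with $1/2\le\sigma^2\le3/2$ such that, for all $T>0$ and $C<\infty$, the law of the solution of \eqref{sde} does not satisfy $T_2(C)$.
\end{theorem}

We turn to earlier work. The inequality for Wiener measure is due to Feyel and \"Ust\"unel \cite{FU}. Equations with Lipschitz or dissipative coefficients were treated in \cite{DGW,Pal,Ust}, and Bayraktar and Lim \cite{BL} recently obtained an adapted version in the Lipschitz case. Bartl and Tangpi \cite{BT} allowed measurable drifts in dimension one. In any dimension, Suo, Yuan and Zhang \cite{SYZ} proved $T_2$ when $\sigma$ is elliptic with two bounded derivatives and $b$ is the sum of a Lipschitz function and a bounded Dini continuous one. For $L^p$ drifts and Sobolev $\sigma$ they obtained the weaker inequality $T_1$.

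The closest work is that of Bahlali, Mouchtabih and Tangpi \cite{BMT}, which we quote in its arXiv version of March 2020. Their Theorem 1 asserts $T_2$ for a bounded, elliptic, continuous $\sigma$ with $\nabla\sigma\in L^{2(d+1)}_{\rm loc}$ and a Markovian drift. It assumes either that $b$ is bounded and $T$ is small, or that $\sigma$ is uniformly continuous in space and $b\in L^q([0,T],L^p)$ with $p\ge2(d+1)$ and $d/p+2/q<1$. Theorem \ref{counter} shows that both cases fail if the Sobolev condition is only local. (In the proof of their Proposition 2, Gronwall's lemma is applied in a new time variable $t$, later sent to infinity, and the factor $e^{ct}$ is recorded as $e^{cT}$.) Theorem \ref{main} proves both cases as soon as the local Sobolev norms are bounded over translates. It also removes the restriction on $T$ and the weak differentiability of $\sigma$, and enlarges the class of drifts. Together with Corollary \ref{lip}, it contains the $T_2$ inequality of \cite{SYZ} for a fixed starting point. We know of no earlier $T_2$ inequality for general H\"older diffusion coefficients, or for general bounded path-dependent drifts.

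The proofs for SDEs just mentioned compare solutions driven by the same Brownian motion, which is not possible here. Instead, we differentiate the driftless law in its starting point by moving the path along a bounded, non-adapted vector field. The field is built by successive bisection, in the spirit of the dyadic coupling of \cite{KMT}. The martingale method of \cite{CHL} then yields a Poincar\'e inequality, in a form that survives Girsanov's transformation. Finally, a stopping argument upgrades this inequality to $T_2$.

Section 2 contains the proofs, and Section 3 gives examples.

\section{Transportation inequalities}

\subsection{Equation without drift}
We use two results of Stroock and Varadhan \cite[Theorems 7.2.1 and 11.1.4]{SV}. Under (A1), the martingale problem for $\frac12\operatorname{tr}(a\nabla^2)$ is well posed, and its solutions $P_{s,x}$ form a strong Markov family. Moreover, if $a_n$ satisfy (A1) with the same $\Lambda$, then
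\begin{equation}\label{stab}
\int_0^T\sup_{|y|\le N}|a_n-a|(t,y)\,dt\to0\ \text{ for all }N
\quad\Longrightarrow\quad P^n_{s_n,x_n}\to P_{s,x}\ \text{ weakly}
\end{equation}
whenever $(s_n,x_n)\to(s,x)$.

Let $(\F_t)$ be the usual augmentation of the filtration of $X$. We call $F=f(X(t_1),\dots,X(t_n))$ \emph{cylindrical} if $f\in C^1_b$, and we put $|DF|:=\sum_i|\nabla_if|(X(t_1),\dots,X(t_n))$. The letter $C$ stands for constants with the dependence stated in Theorem \ref{main}. The main estimate is the following.

\begin{proposition}\label{bracket}
Assume (A1) and (A2), and let $P=P_{0,x}$. For cylindrical $F$, the martingale $M_t=E_P[F|\F_t]$ is continuous and $d\langle M\rangle_t\le\Theta_t^2\,dt$, where
\[
\Theta_t:=C\,E_P\big[|DF|\,\big|\,\F_t\big]+C\,E_P\big[|F-M_t|^{3/2}\,\big|\,\F_t\big]^{2/3}.
\]
\end{proposition}

The proof takes four lemmas. In all of them $a$ is defined for all times and is smooth with bounded derivatives, but the constants do not depend on these derivatives. Let $p(s,x;t,y)$ be the transition density, which is then smooth and positive, and put
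\[
\theta:=\alpha/2-1/r>0.
\]
Passing to $a(s+ht,\sqrt h\,y)$ turns $[s,s+h]$ into $[0,1]$ and $K$ into $Kh^\theta$. Accordingly, in Lemmas \ref{kernel}--\ref{mid} we work on $[0,1]$, write $\delta$ in place of $K$, and assume $\delta\le\delta_0$. Here $\delta_0$ is small, and it depends, like the other constants in these three lemmas, only on $d,\Lambda,\alpha,r$.

For $o\in\R^d$, let $g^o(s,x;t,y)$ be the density at $y-x$ of the centered Gaussian law with covariance $\int_s^ta(u,o)\,du$. Derivatives never act on the superscript. Put
\[
\Gamma_k(s,x;t,y):=\gamma_{k\Lambda(t-s)}(y-x)\quad\text{and}\quad\varpi:=1+|y-o|/\sqrt{t-s}.
\]
The covariances of $g^o$ and $g^y$ differ by at most $\delta(t-s)^{1-1/r}|y-o|^\alpha$. Hence
\begin{equation}\label{gauss}
\begin{aligned}
\big(1+|y-x|/\sqrt{t-s}\big)|\nabla^jg^o|&\le C(t-s)^{-j/2}\Gamma_2&&(j\le3),\\
|\nabla^j(g^o-g^y)|&\le C\delta(t-s)^{\theta-j/2}\varpi\,\Gamma_2&&(j\le1).
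\end{aligned}
\end{equation}
Under (A2) alone there is no bound on $\nabla_yp$. We therefore divide by a positive solution of the forward equation, as in the theory of normalized adjoint solutions \cite{Bau,Esc}:
\[
\rho(t,y):=\int p(0,z;t,y)\,dz,\qquad \hn p(s,x;t,y):=\rho(t,y)\,\nabla_y\frac{p(s,x;t,y)}{\rho(t,y)}.
\]

\begin{lemma}\label{kernel}
For $0\le s<t\le1$ and all $x,y,o$,
\begin{align}
|\nabla_x^j(p-g^o)|&\le C\delta(t-s)^{\theta-j/2}\varpi\,\Gamma_2\qquad(j=0,1),\label{back}\\
|\hn p-\nabla_yg^o|&\le C\delta(t-s)^{-1/2}\varpi\,\Gamma_3.\label{forw}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{gauss} it suffices to treat $o=y$. The classical parametrix expansion \cite{Fri,MPZ} reads $p=\sum_{n\ge0}p_n$, where $p_0=g^y$ and
\[
p_{n+1}(s,x;t,y)=\int_s^t\!\!\int p_n(s,x;u,z)\,\tfrac12\operatorname{tr}\big[(a(u,z)-a(u,y))\nabla_z^2g^y(u,z;t,y)\big]\,dz\,du.
\]
The trace is bounded by $C\kappa(u,y)(t-u)^{\alpha/2-1}\Gamma_2(u,z;t,y)$. Since $r>2/\alpha\ge2$, H\"older's inequality gives
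\[
\int_s^t(u-s)^{-j/2}\kappa(u,y)(t-u)^{\alpha/2-1}du\le C\delta(t-s)^{\theta-j/2}\qquad(j=0,1).
\]
By induction, $|\nabla_x^jp_n|\le C(C\delta(t-s)^\theta)^n(t-s)^{-j/2}\Gamma_2$. Summing over $n\ge1$ proves \eqref{back}. It follows that $p\le C\Gamma_2$ and $|\rho-1|\le C\delta\le1/2$.

To prove \eqref{forw}, fix $(s,x)$ and put $u:=p(s,x;\cdot,\cdot)/\rho$. For $\varepsilon>0$, let $M$ be the best constant in
\[
|\nabla u(t,y)|\le M(t-s)^{-1/2}\Psi(t,y),\qquad\Psi(t,y):=\Gamma_3(s,x;t,y)+\varepsilon(t-s)^{-d/2}.
\]
It is finite, because for smooth $a$ both $\nabla\rho$ and $(t-s)^{(d+1)/2}\nabla_yp$ are bounded \cite{Fri}. Fix $(t,o)$, and let $v:=(u-u(t,o))\rho$. This function solves the forward equation, and $\nabla v(t,o)=\hn p(s,x;t,o)$. For $k\ge1$ put
\[
h_k:=2^{-k}(t-s),\qquad t_k:=t-h_k,\qquad I_k:=\int v(t_k,w)\,\nabla_yg^o(t_k,w;t,o)\,dw.
\]
Integration by parts shows that $I_k\to\nabla v(t,o)$. By the Chapman--Kolmogorov equation,
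\[
I_{k+1}-I_k=\iint v(t_k,w)\,(p-g^o)(t_k,w;t_{k+1},z)\,\nabla_yg^o(t_{k+1},z;t,o)\,dz\,dw.
\]
We apply \eqref{back} and absorb $\varpi$ into the last factor by \eqref{gauss}. This gives
\[
|I_{k+1}-I_k|\le C\delta h_k^{\theta-1/2}\int|u(t_k,w)-u(t,o)|\,\Gamma_2(t_k,w;t,o)\,dw.
\]
Now $u(t,o)$ is the mean of $u(t_k,w)$ under the probability density $\rho(t_k,w)p(t_k,w;t,o)/\rho(t,o)$, which is at most $C\Gamma_2$. So the last integral is at most
\begin{align*}
C\int|u(t_k,o+\zeta)-u(t_k,o)|\gamma_{2\Lambda h_k}(\zeta)\,d\zeta
&\le C\sqrt{h_k}\int_0^1\!\!\int|\nabla u(t_k,o+\lambda\zeta)|\gamma_{3\Lambda h_k}(\zeta)\,d\zeta\,d\lambda\\
&\le CM\sqrt{h_k}\,(t-s)^{-1/2}\Psi(t,o).
\end{align*}
In the last step we used that $t_k-s+\lambda^2h_k$ lies between $(t-s)/2$ and $t-s$.

It remains to evaluate $I_1$, where $v=p(s,x;\cdot,\cdot)-u(t,o)\rho$. By \eqref{back}, the first term contributes $\nabla_yg^o(s,x;t,o)$, up to an error $C\delta(t-s)^{-1/2}\Gamma_2(s,x;t,o)$. The second term is of the size of this error, because $u\le C\Gamma_2$, $|\rho-1|\le C\delta$ and $\int\nabla_yg^o\,dw=0$. Summing over $k$, we obtain
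\[
|\rho\nabla u(t,o)-\nabla_yg^o(s,x;t,o)|\le C\delta(1+M)(t-s)^{-1/2}\Psi(t,o).
\]
Thus $M\le C+C\delta M$, and $M\le C$ if $\delta_0$ is small. Letting $\varepsilon\to0$ gives \eqref{forw}.
\end{proof}

The kernels $\Gamma_k$ have heavier tails than $g^o$. The next lemma converts the preceding bounds into relative ones, with a loss that is only polynomial in the distance.

\begin{lemma}\label{relative}
Let $R\ge2$, $\delta R^4\le1$, $t-s\ge1/2$ and $|x-o|,|y-o|\le R$. Then
\[
|p-g^o|+|\nabla_x(p-g^o)|+|\hn p-\nabla_yg^o|\le C\delta R^5g^o.
\]
\end{lemma}

\begin{proof}
Cut $[s,t]$ into $n=\lceil R^2\rceil$ equal pieces, and write $p$ as an integral over the intermediate points of a product of $n$ kernels. The operator $\nabla_x$ acts only on the first kernel, and $\hn$ only on the last one. In each factor write $p=g^o+(p-g^o)$, and expand the product. The term without differences gives $g^o$ or its derivative.

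By Lemma \ref{kernel}, a difference on a piece with final point $z$ is at most $C\delta R(1+|z-o|)\Gamma_3$. If it is differentiated, the bound is multiplied by $CR$. A differentiated $g^o$ is at most $CR\,\Gamma_3$.

Consider a term with $j\ge1$ differences. After these bounds, at most $j+1$ factors are $\Gamma_3$ and the others are $g^o$. Their product is a Gaussian density at $y-x$, with some covariance $S$, times the density of a Gaussian bridge. With $A:=\int_s^ta(u,o)du$ we have $A\le S\le A+C(j/n)I$. So the first factor is at most $e^{CR^2j/n}g^o\le e^{Cj}g^o$. Under the bridge, each point has bounded covariance and a mean within $CR$ of $o$. By H\"older's inequality, the product of the $j$ weights $1+|z-o|$ has expectation at most $(C(R+\sqrt j))^j\le(CR)^j$. The sum of all these terms is therefore at most
\[
CR\,g^o\sum_{j=1}^n\binom nj(C\delta R^2)^j\le CR\,(e^{C\delta R^4}-1)\,g^o\le C\delta R^5g^o.\qedhere
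\]
\end{proof}

We next describe how the midpoint of a bridge should move when its endpoints move. Its density is
\[
m(z|x,y):=\frac{p(0,x;\frac12,z)\,p(\frac12,z;1,y)}{p(0,x;1,y)}.
\]

\begin{lemma}\label{mid}
There is $\varepsilon_0>0$ with the following property. Let $R\ge2$, $\delta R^6\le\varepsilon_0$, $|y-x|\le R$ and $v,w\in\R^d$. Put $\varepsilon:=\delta R^6+e^{-R^2}$, $A:=\int_0^1a(u,x)du$ and $A^-:=\int_0^{1/2}a(u,x)du$. Then there is a vector field $U$ on the ball $\mathcal B=\{z:|z-x|<R\}$, Borel in all its arguments, such that
\[
(v\cdot\nabla_x+w\cdot\nabla_y)\,m=-\dv_z(mU)
\]
in the sense of distributions on $\mathcal B$, and
\[
|U-U_0|\le C\varepsilon(|v|+|w|),\qquad\text{where }U_0:=v+A^-A^{-1}(w-v).
\]
\end{lemma}

\begin{proof}
We may assume $|v|+|w|=1$. Write $\partial=v\cdot\nabla_x+w\cdot\nabla_y$. Define $m_0$ like $m$, with $g^o$ in place of $p$, where $o=x$ is not differentiated. Then $m_0$ is a Gaussian density with covariance comparable to $I$ and mean $x+A^-A^{-1}(y-x)$. Hence $\partial m_0=-\dv(m_0U_0)$. The function $\varphi:=\partial(m-m_0)$ has zero integral in $z$.

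The term $\nabla_y\log\rho(1,y)$ cancels between the numerator and the denominator of $m$. So $\nabla_yp$ may be replaced by $\hn p$ when computing $\partial m$. Lemma \ref{relative} gives $p(0,x;1,y)\ge e^{-CR^2}$, and then Lemma \ref{kernel} gives $|\varphi|\le e^{CR^2-|z-x|^2/C}$ for all $z$. Also $m_0\ge e^{-CR^2}$ on $\mathcal B$. We can therefore fix a constant $L\ge1$ such that, with $\mathcal B':=\{|z-x|\le LR\}$,
\[
\eta:=\int_{\mathcal B'}\varphi=-\int_{\R^d\setminus\mathcal B'}\varphi\qquad\text{satisfies}\qquad|\eta|\le e^{-R^2}\inf_{\mathcal B}m_0.
\]
For small $\varepsilon_0$, Lemma \ref{relative} with radius $LR$, together with $|\nabla\log g^o|\le CR$, shows that on $\mathcal B'$
\[
|m/m_0-1|\le C\delta R^5\le1/2\quad\text{and}\quad|\varphi|\le C\delta R^6m_0.
\]
Thus $\phi:=\varphi1_{\mathcal B'}-\eta m_0$ has zero integral, and $|\phi|\le C\varepsilon m_0$ on $\R^d$.

We claim that $\phi=\dv J$ with $|J|\le C\varepsilon m_0$. After an affine change of variables, $m_0=\prod_i\gamma(z_i)$, with $\gamma$ the standard Gaussian density on $\R$. Let $\phi_i$ be the integral of $\phi$ in $z_{i+1},\dots,z_d$, so that $\phi_0=0$ and $\phi_d=\phi$. Put
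\[
J_i(z):=\prod_{j>i}\gamma(z_j)\int_{-\infty}^{z_i}\big[\phi_i(z_1,\dots,z_{i-1},u)-\phi_{i-1}(z_1,\dots,z_{i-1})\gamma(u)\big]\,du.
\]
The divergence telescopes to $\phi$. The bracket has zero integral over $\R$ and is at most $C\varepsilon\gamma(u)\prod_{j<i}\gamma(z_j)$ in absolute value. The bound on $J$ follows from $\int_{|u|}^\infty\gamma\le C\gamma(u)$.

Finally, let $J':=\eta\,e_1\int_{-\infty}^{z_1}m_0\,dz_1$. Then $\dv J'=\eta m_0$, and $|J'|\le C|\eta|\le C\varepsilon m_0$ on $\mathcal B$. The field $U:=(m_0U_0-J-J')/m$ has the required properties.
\end{proof}

We now drop the assumption that $K$ is small, and apply Lemma \ref{mid} at all small scales.

\begin{lemma}\label{grad}
If $F$ is cylindrical with times in $[s,T]$ and $c\in\R$, then
\[
|\nabla_xE_{s,x}F|\le C\,E_{s,x}|DF|+C\big(E_{s,x}|F-c|^{3/2}\big)^{2/3}.
\]
\end{lemma}

\begin{proof}
Replacing $F$ by $F-c$ and rescaling $[s,s+T]$, we may assume that $c=0$, $s=0$ and all times lie in $[0,1]$. Since $a$ is smooth, the equation with coefficient $a^{1/2}$ has a differentiable flow. So for every cylindrical $G$,
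\begin{equation}\label{flow}
\nabla_xE_xG=E\sum_i(\nabla_xX(t_i))^*\nabla_iG,\qquad\text{with }E\sup_{t\le1}|\nabla_xX(t)|^2<\infty.
\end{equation}
In particular both sides of the claimed inequality are continuous in the times $t_i$, which we may take to be dyadic.

The \emph{skeleton of level $j$} is $(X(i2^{-j}))_{0\le i\le2^j}$. Let $R_j:=L\sqrt j$, and let $\mathcal E_j$ be the event that some increment of this skeleton has norm at least $\frac12R_j2^{-j/2}$. Since $a\le\Lambda I$, the exponential martingale inequality allows us to fix $L\ge2$ with
\begin{equation}\label{bad}
P_x(\mathcal E_j)\le C2^{-6j}.
\end{equation}
The numbers $\varepsilon_j:=K2^{-j\theta}R_j^6+e^{-R_j^2}$ are summable. Fix $k_0\ge1$ such that, for all $j\ge k_0$, Lemma \ref{mid} applies with $R=R_j$ to rescaled intervals of length $2^{-j}$. For $k_0\le k\le n$, let $\mathcal G_{k,n}$ be the open set of skeletons of level $n$ whose increments of level $j$ have norm less than $R_j2^{-j/2}$, for each $j\in\{k,\dots,n\}$.

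\emph{Step 1: integration by parts.} Fix $k\ge k_0$ and a unit vector $e$. We construct Borel maps $V^n=(V^n_i)_{0\le i\le2^n}$ on $\mathcal G_{k,n}$, $n\ge k$, such that
\begin{equation}\label{ibp}
e\cdot\nabla_xE_xG=E_x\sum_iV_i^n\cdot\nabla_iG+E_x\big[G\;e\cdot\nabla_x\log p(0,x;2^{-k},X(2^{-k}))\big]
\end{equation}
for every $C^1$ function $G$ of the skeleton of level $n$ with support in $\mathcal G_{k,n}$. Such a support is compact when $x$ is restricted to a compact set, so we may differentiate under all the integrals below. For $n=k$, take $V^k=(e,0,\dots,0)$.

Suppose that $V^n$ is known. Given the skeleton of level $n$, the midpoints $z_I$ of its intervals $I$ are independent, with densities $m_I$ that are rescalings of $m$. Let $V^{n+1}$ agree with $V^n$ at the old times. At the midpoint of $I$, let it be the field $U_I$ of Lemma \ref{mid}, with $v,w$ the values of $V^n$ at the left and right ends of $I$. The equation for $U$ is invariant under the rescaling. Moreover $U_I$ is defined on $\mathcal G_{k,n+1}$, because $R_{n+1}2^{-(n+1)/2}\le R_n2^{-n/2}$.

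If $G$ is supported in $\mathcal G_{k,n+1}$, then $\bar G:=\int G\prod_Im_I\,dz_I$ is $C^1$ and supported in $\mathcal G_{k,n}$. Lemma \ref{mid} and an integration by parts in each $z_I$ give
\[
\sum_iV_i^n\cdot\nabla_i\bar G=\int\sum_iV_i^{n+1}\cdot\nabla_iG\;\prod_Im_I\,dz_I.
\]
So \eqref{ibp} for $\bar G$ implies \eqref{ibp} for $G$.

\emph{Step 2: the fields are bounded.} For an interval $I$ of level $n$ with left end $t$, let $\bar a_I$ be the average of $a(\cdot,X(t))$ over $I$. Put $S_I:=\bar a_I^{-1}(w-v)$, with $v,w$ as above, and $\mathsf v_n:=\max_i|V_i^n|$. Let $I^-$ and $I^+$ be the two halves of $I$. In the notation of Lemma \ref{mid}, $A=\bar a_I$ and $A^-=\frac12\bar a_{I^-}$. By (A2), $|A-A^--\frac12\bar a_{I^+}|\le\varepsilon_n$. As $|S_I|\le2\Lambda\mathsf v_n$, we get
\[
\big|U_I-v-\tfrac12\bar a_{I^-}S_I\big|+\big|w-U_I-\tfrac12\bar a_{I^+}S_I\big|\le C\varepsilon_n\mathsf v_n.
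\]
Consequently
\[
|S_{I^\pm}|\le\tfrac12|S_I|+C\varepsilon_n\mathsf v_n\quad\text{and}\quad|U_I|\le\mathsf v_n+\tfrac\Lambda2|S_I|+C\varepsilon_n\mathsf v_n.
\]
So $N_n:=\mathsf v_n+\Lambda\max_I|S_I|$ satisfies $N_{n+1}\le(1+C\varepsilon_n)N_n$ and $N_k\le1+\Lambda^2$. Hence $\mathsf v_n\le C$, uniformly in $k$ and $n$. By Lemma \ref{relative}, the logarithmic derivative in \eqref{ibp} is at most $C2^{k/2}R_k$ on $\mathcal G_{k,n}$. We conclude that
\begin{equation}\label{good}
|\nabla_xE_xG|\le C\,E_x|DG|+C2^{k/2}R_k\,E_x|G|\qquad\text{if }\operatorname{supp}G\subset\mathcal G_{k,n}.
\end{equation}

\emph{Step 3: removing the support condition.} Let $\phi$ be smooth with values in $[0,1]$, compactly supported in the open unit ball, and equal to $1$ on the ball of radius $1/2$. Let $\chi_j$ be the product of $\phi(2^{j/2}\Delta/R_j)$ over all increments $\Delta$ of level $j$. Then
\[
1-\chi_j\le1_{\mathcal E_j}\quad\text{and}\quad|D\chi_j|\le C2^{3j/2}1_{\mathcal E_j}.
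\]
Take $n>k_0$ so large that $F$ depends only on the skeleton of level $n$. Put $\psi_{k_0}:=\prod_{j=k_0}^n\chi_j$, and $\psi_k:=(1-\chi_{k-1})\prod_{j=k}^n\chi_j$ for $k_0<k\le n$. Then $\sum_k\psi_k=\chi_n$, and $\psi_k$ is supported in $\mathcal G_{k,n}$. Applying \eqref{good} to each $F\psi_k$ and summing, we find
\[
|\nabla_xE_x[F\chi_n]|\le C\,E_x|DF|+C\,E_x[|F|\,\Xi],\qquad\Xi:=1+\sum_{j\ge k_0}j2^{3j/2}1_{\mathcal E_j}.
\]
By \eqref{bad}, $\|\Xi\|_{L^3}\le C$. By \eqref{flow} and \eqref{bad}, $\nabla_xE_x[F(1-\chi_n)]\to0$ as $n\to\infty$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bracket}]
First let $a$ be smooth. For $t$ between two consecutive times $t_i$ and $t_{i+1}$, we have $M_t=u(t,X(t))$, where $u$ is a smooth function that also depends on $X(t_1),\dots,X(t_i)$. By It\^o's formula, $d\langle M\rangle_t\le\Lambda|\nabla u|^2dt$. Lemma \ref{grad} with $s=t$ and $c=M_t$ gives the claim.

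In general, extend $a$ by $I$ and $\kappa$ by $0$ outside $[0,T]$, and mollify in $(t,y)$. The resulting $a_n$ satisfy (A1) and (A2) with the same constants, by Minkowski's inequality. They converge to $a$ as in \eqref{stab}, since the functions $a(t,\cdot)$ are equicontinuous on compact sets. Define $M_t(\omega)$ and $\Theta_t(\omega)$ for every $\omega$, by continuing $\omega|_{[0,t]}$ with the law $P_{t,\omega(t)}$. Define $M^n$ and $\Theta^n$ in the same way from $a_n$. These functions are uniformly bounded. By \eqref{stab}, $M$ and $\Theta$ are continuous in $(t,\omega)$, and $(M^n_t,\Theta^n_t)(\omega_n)\to(M_t,\Theta_t)(\omega)$ when $\omega_n\to\omega$. For $s<t$ and any bounded continuous function $Y\ge0$ of the path up to time $s$, the inequality
\[
E_{P^n}\big[Y(M^n_t-M^n_s)^2\big]\le\int_s^tE_{P^n}\big[Y(\Theta^n_u)^2\big]\,du
\]
therefore passes to the limit. Thus $\int_0^\cdot\Theta_u^2du-\langle M\rangle$ is a continuous submartingale of finite variation, and so it is nondecreasing.
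\end{proof}

The same approximation carries over the bound $p\le C\Gamma_2$ of Lemma \ref{kernel}. Under (A1) and (A2), there is thus $h_0>0$ such that
\begin{equation}\label{upper}
P_{s,x}(X(t)\in dy)\le C\gamma_{2\Lambda(t-s)}(y-x)\,dy\qquad\text{for }0<t-s\le h_0.
\end{equation}

\subsection{From the Poincar\'e inequality to $T_2$}
A Poincar\'e inequality and Gaussian tails do not imply $T_2$ in general, although they control the transport of bounded densities; see \cite{CG}. On path space we can truncate the density by stopping, and then conditional Gaussian tails are enough.

\begin{proposition}\label{upgrade}
Let $\mu$ be a probability measure on $\Omega$ with the following properties.
\begin{itemize}
\item[(i)] $\F_0$ is trivial, all martingales are continuous, and $(X(t_1),\dots,X(t_n))$ has a density for $0<t_1<\dots<t_n$.
\item[(ii)] $\Var_\mu F\le C_1E_\mu|DF|^2$ for all cylindrical $F$.
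\item[(iii)] For each stopping time $\tau\le T$, almost every conditional law $\mu^\omega$ of $\mu$ given $\F_\tau$ satisfies $\W_2^2(\nu,\mu^\omega)\le C_2(1+H(\nu|\mu^\omega))$ for all $\nu$.
\end{itemize}
Then $\mu$ satisfies $T_2(32C_1+16C_2)$.
\end{proposition}

\begin{proof}
We first show that, for every probability density $f$,
\begin{equation}\label{chi}
\W_2^2(f\mu,\mu)\le4C_1\Var_\mu f.
\end{equation}
This implication is known in the Euclidean and Riemannian settings \cite{Din,Liu}. We check it for the uniform norm by the Hamilton--Jacobi method of \cite{BGL}. By piecewise linear interpolation and lower semicontinuity of $\W_2$, it suffices to treat the marginals on $(\R^d)^n$, with the norm $\|y\|=\max_i|y_i|$. There (ii) extends to bounded Lipschitz functions, by mollification and absolute continuity. For such a function $\phi$, let $Q_t\phi(y):=\inf_z\{\phi(z)+\|y-z\|^2/2t\}$. This function is Lipschitz in $(t,y)$, and $\partial_tQ_t\phi\le-\frac12|DQ_t\phi|^2$ almost everywhere. Put $\nu_t:=(1-t)^2\mu+(1-(1-t)^2)f\mu$ and $e_t:=E_\mu|DQ_t\phi|^2$. For almost every $t\in(0,1)$,
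\[
\frac d{dt}\int Q_t\phi\,d\nu_t\le-\tfrac12(1-t)^2e_t+2(1-t)\sqrt{C_1e_t\Var_\mu f}\le2C_1\Var_\mu f.
\]
Integration in $t$ and Kantorovich duality give \eqref{chi}.

Now let $H:=H(\nu|\mu)<\infty$. Define
\[
f_t:=E_\mu[d\nu/d\mu\,|\,\F_t],\qquad\tau:=\inf\{t:f_t\ge2\}\wedge T,\qquad\nu':=f_\tau\mu,
\]
and $H':=H(\nu'|\mu)\le H$. By (i), $f_\tau\le2$, with equality on $\{\tau<T\}$. Since $z\log z-z+1\ge(z-1)^2/4$ on $[0,2]$, we have $\Var_\mu f_\tau\le4H'$. Hence
\[
\W_2^2(\nu',\mu)\le16C_1H'\quad\text{and}\quad\nu(\tau<T)=2\mu(\tau<T)\le2\Var_\mu f_\tau\le8H'.
\]
Let $\nu^\omega$ be the conditional laws of $\nu$ given $\F_\tau$. Then $\nu=\int\nu^\omega\,\nu(d\omega)$ and $\nu'=\int\mu^\omega\,\nu(d\omega)$, and $\nu^\omega=\mu^\omega$ on $\{\tau=T\}$. The chain rule for entropy gives $\int H(\nu^\omega|\mu^\omega)\,\nu(d\omega)=H-H'$. By convexity of $\W_2^2$ and (iii),
\[
\W_2^2(\nu,\nu')\le C_2\big(\nu(\tau<T)+H-H'\big)\le8C_2H.
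\]
The triangle inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Under $P=P_{0,x}$, the process $W:=\int_0^\cdot\sigma^{-1}dX$ is a Brownian motion. Put $\beta:=\sigma^{-1}b$, so that $|\beta|^2\le\Lambda B^2$. Let $L:=\int_0^\cdot\beta\cdot dW$ and $Z:=\exp(L-\frac12\langle L\rangle)$. By \eqref{upper} and (A3),
\[
\sup_{s,y}E_{s,y}\int_s^{(s+h)\wedge T}B(t,X(t))^2\,dt\le C\mathcal K(h)\qquad(h\le h_0).
\]
Khasminskii's lemma and the strong Markov property then give the first of the bounds
\begin{equation}\label{khas}
E_P\Big[\exp\Big(\lambda\int_\tau^T|\beta|^2dt\Big)\Big|\F_\tau\Big]\le C_\lambda,\qquad E_P\big[(Z_T/Z_\tau)^\lambda\big|\F_\tau\big]\le C_\lambda,
\end{equation}
for all $\lambda\in\R$ and all stopping times $\tau\le T$. The second bound follows from the first by the Cauchy--Schwarz inequality. Another application of that inequality shows that the first bound also holds under $\mu:=Z_TP$.

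By Girsanov's theorem, $\mu$ is the law of a solution. Conversely, take any solution and remove its drift up to the time $\tau_n\le T$ at which $\int_0^\cdot|\beta|^2dt$ reaches $n$. Since the driftless problem is well posed, the law of the solution agrees with $\mu$ up to $\tau_n$. As $\tau_n=T$ for large $n$, this law is $\mu$. It remains to verify the hypotheses of Proposition \ref{upgrade}.

\emph{Condition (i).} Cylindrical functions are dense in $L^1(P)$. By Proposition \ref{bracket} and Doob's inequality, all $P$-martingales are continuous and start from a constant. The marginals of $P$ have densities by \eqref{upper}. These properties pass to the equivalent measure $\mu$.

\emph{Condition (ii).} Let $F$ be cylindrical, and let $M$ and $\Theta$ be as in Proposition \ref{bracket}. Note that they are defined through $P$, and not through $\mu$. Bayes' formula, H\"older's inequality and \eqref{khas} give
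\begin{equation}\label{theta}
\Theta_t^2\le C\,E_\mu\big[|DF|^2+|F-M_t|^2\,\big|\,\F_t\big].
\end{equation}
Under $\mu$, the process $M-\langle M,L\rangle$ is a martingale with bracket $\langle M\rangle$. By the Kunita--Watanabe inequality, $|d\langle M,L\rangle_s|\le\Theta_s|\beta_s|ds$. Fix $t$ and put $A_s:=\int_t^s\Theta_u|\beta_u|du$. Then
\[
E_\mu|F-M_t|^2\le2E_\mu\int_t^T\Theta_s^2ds+2E_\mu A_T^2.
\]
We bound the last term by the usual BMO argument. It is finite because $\Theta$ is bounded. Since $E_\mu[\int_u^T|\beta|^2ds\,|\,\F_u]\le C$,
\[
E_\mu\int_t^TA_s^2|\beta_s|^2ds=E_\mu\int_t^T\Big(\int_u^T|\beta_s|^2ds\Big)\,d(A_u^2)\le C\,E_\mu A_T^2.
\]
As $A_T^2=2\int_t^TA_s|\beta_s|\Theta_s\,ds$, the Cauchy--Schwarz inequality yields $E_\mu A_T^2\le C\,E_\mu\int_t^T\Theta_s^2ds$. With \eqref{theta}, we arrive at
\[
E_\mu|F-M_t|^2\le C\int_t^T\big(E_\mu|DF|^2+E_\mu|F-M_s|^2\big)\,ds.
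\]
Gronwall's lemma gives $\Var_\mu F\le E_\mu|F-M_0|^2\le C\,E_\mu|DF|^2$.

\emph{Condition (iii).} Let $\Delta:=\sup_{t\ge\tau}|X(t)-X(\tau)|$. Under $\mu$, this is at most the supremum of a martingale with bounded bracket, plus $(\Lambda T\int_\tau^T|\beta|^2dt)^{1/2}$. Hence $E_{\mu^\omega}e^{\Delta^2/C}\le C$ for almost every $\omega$. The variational formula for the entropy then gives $E_\nu\Delta^2\le C(1+H(\nu|\mu^\omega))$ for every $\nu\ll\mu^\omega$. Comparing both $\nu$ and $\mu^\omega$ with the Dirac mass at the stopped path $\omega(\cdot\wedge\tau(\omega))$, we obtain (iii).
\hfill$\Box$

\subsection{Proof of Theorem \ref{counter}}
We superpose oscillations at finer and finer scales. This is the mechanism behind the singular transition probabilities of Fabes and Kenig \cite{FK}. Here only finitely many scales are used in each bounded region, so that the coefficient stays smooth.

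Write $P^a$ for the law of the driftless diffusion with coefficient $a$ started from $0$. Put $t_n:=1/n$, $I_n:=(n,n+1)$ and $a_0:=1$. We construct smooth $a_n$ and functions $f_n\in C^1_b(\R)$ with two properties. First, $a_n-a_{n-1}$ has compact support in $(t_{n+1},t_n)\times I_n$ and is bounded by $\varepsilon_n:=1/(2n)$. Second, under $P^{a_n}$,
\begin{equation}\label{fail}
\Var f_j(X(t_j))>j\,E f_j'(X(t_j))^2\qquad\text{for }j\le n.
\end{equation}
This suffices. Indeed, $a:=\lim a_n$ is smooth, and it is uniformly continuous because it tends to $1$ at infinity. By \eqref{stab}, the non-strict form of \eqref{fail} holds under $P^a$ for every $j$, and its right-hand side is positive. But $T_2(C)$ on $\Omega$ passes to the law of $X(t_j)$ when $t_j\le T$, and implies the Poincar\'e inequality with constant $C/2$ for that law \cite{OV}. This is impossible for large $j$, so $\sigma=\sqrt a$ is as required.

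Fix $n$ and a nonzero $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$. Let $\xi$ solve
\[
d\xi_u=(1+\varepsilon_n\zeta(u)\cos\xi_u)^{1/2}dW_u,
\]
with $\xi_0$ uniform on $[0,2\pi]$. The function $k(u):=E\cos\xi_u$ satisfies $k(0)=0$ and $2k'=-k-\varepsilon_n\zeta E\cos^2\xi_u$. Hence $c:=-k(1)>0$. The continuous $2\pi$-periodic function $\Phi(y):=E[(1+c\cos\xi_1)^2|\xi_0=y]$ therefore has mean $\bar\Phi\le1-c^2$.

We describe one step of the construction. Suppose that $a$ is smooth, takes values in $[1/2,3/2]$, and equals $1$ outside a compact set and near $\{t_n\}\times\overline{I_n}$. Let $\psi\in C_c^\infty(I_n)$ have nonzero integral. Choose $\eta\in C_c^\infty(I_n)$ with $0\le\eta\le1$ and $\eta=1$ near $\operatorname{supp}\psi$, and set
\[
a^\ell(t,y):=a(t,y)+\varepsilon_n\eta(y)\,\zeta\Big(1+\frac{t-t_n}{\ell^2}\Big)\cos\frac y\ell,\qquad\psi^\ell(y):=\psi(y)\Big(1+c\cos\frac y\ell\Big).
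\]
For small $\ell$, the perturbation is supported where $a=1$, and $a^\ell$ has the properties just required of $a$. As $\ell\to0$, we have $P^{a^\ell}\to P^a$ by \eqref{stab}, and $\int\psi^\ell\to\int\psi$. By scaling and localization,
\[
E^{a^\ell}\big[\psi^\ell(X(t_n))^2\,\big|\,X(t_n-\ell^2)=y\big]=\psi(y)^2\Phi(y/\ell)+o(1)
\]
uniformly in $y$. The density of $X(t_n-\ell^2)$ is not affected by the perturbation, and it converges in $L^1$ to that of $X(t_n)$ under $P^a$. By the Riemann--Lebesgue lemma,
\[
E^{a^\ell}\psi^\ell(X(t_n))^2\longrightarrow\bar\Phi\,E^a\psi(X(t_n))^2.
\]
So one step multiplies the ratio $E\psi(X(t_n))^2/(\int\psi)^2$ by at most $1-c^2/2$, while moving the law arbitrarily little in the weak topology.

Starting from $a_{n-1}$, repeat this step finitely many times. The perturbations have disjoint supports, and the ratio becomes as small as we wish. We can arrange at the same time that \eqref{fail} persists for $j<n$, and that the positive probabilities $P(X(t_n)<n)$ and $P(X(t_n)>n+1)$ keep at least half of their initial values. Let $a_n$ and $\psi$ be the final functions, and put $f_n(y):=\int_{-\infty}^y\psi$. Then
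\[
\Var f_n(X(t_n))\ge P(X(t_n)<n)\,P(X(t_n)>n+1)\Big(\int\psi\Big)^2,
\]
which gives \eqref{fail} for $j=n$ after sufficiently many steps.
\hfill$\Box$

\section{Examples}

\subsection{Particles with singular interaction}
Consider $n$ particles in $\R^m$ governed by
\[
dX^i(t)=b^i(t,X)\,dt+\frac1n\sum_{j\ne i}k(X^i(t)-X^j(t))\,dt+\sigma^i(t,X(t))\,dW^i(t).
\]
Let the $b^i$ be bounded and progressively measurable. This includes interaction through ranks or quantiles, as in \cite[Section 3]{BMT}, and through past positions. Let the $\sigma^i$ be bounded, uniformly elliptic and H\"older continuous in space, uniformly in time. Let $k\in L^p(\R^m)+L^\infty(\R^m)$ with $p>m$ and $p\ge2$. Then
\[
\int_{\R^{nm}}|k(y^i-y^j)|^2\gamma_t(y-z)\,dy\le C(1+t^{-m/p}),
\]
so (A3) holds. The law of the system therefore satisfies $T_2$ on every horizon, with a constant that may depend on $n$. The condition on $p$ does not involve $n$, whereas an $L^p$ condition on the full drift would require $p>nm$.

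\subsection{Drifts with a Lipschitz part}
An unbounded regular term can be added to the drift.

\begin{corollary}\label{lip}
Assume (A1), and (A2) with $\kappa$ independent of $y$. Let $|b(t,\omega)|\le B(t,\omega(t))$, where $B\in L^\infty+L^q([0,T],L^p)$ with $p,q\ge2$ and $d/p+2/q<1$. Let $b_0(t,y)$ be Borel and Lipschitz in $y$ uniformly in $t$, with $b_0(\cdot,0)$ bounded. Then the equation with drift $b(t,X)+b_0(t,X(t))$ has a solution, unique in law, and its law satisfies $T_2(C)$ for some $C$ independent of $x$.
\end{corollary}

\begin{proof}
As in \cite{SYZ}, mollify $b_0$ in space and put the bounded remainder into $b$. We may then assume that all spatial derivatives of $b_0$ are bounded. Let $\Phi_t$ be the inverse of the flow of $\dot y=b_0(t,y)$. The first and second derivatives of $\Phi_t$ and $\Phi_t^{-1}$ are bounded uniformly in $t\le T$. By It\^o's formula, $X$ is a solution if and only if $Y(t):=\Phi_t(X(t))$ solves the equation with diffusion coefficient $\nabla\Phi\,\sigma$ and drift $\nabla\Phi\,b+\frac12\operatorname{tr}(a\nabla^2\Phi)$, both expressed in terms of $Y$. These coefficients satisfy (A1)--(A3). Finally, $X$ is a Lipschitz function of $Y$ for the uniform norm, and Lipschitz maps preserve $T_2$ up to the constant \cite[Lemma 2.1]{DGW}.
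\end{proof}

\subsection{Brownian motion with random drift}
Let $W$ be a Brownian motion on an arbitrary filtered space, let $g$ be progressively measurable, and put
\[
X(t)=x+\int_0^tg(s)\,ds+W(t).
\]
For bounded $g$, \cite[Section 3.3]{BMT} considers the law of $X(t)$ at a single small time. We obtain the inequality for the whole path, with a constant that does not depend on the dimension.

\begin{corollary}
If $|g|\le N$, then the law of $X$ on $\Omega$ satisfies $T_2\big(128\,Te^{2N^2T}\big)$ for all $d$ and $T$.
\end{corollary}

\begin{proof}
By the innovation theorem, $X$ solves \eqref{sde} with $\sigma=I$ and with $b$ the projection of $g$ on the filtration of $X$. In particular $|b|\le N$. We follow the constants in the proof of Theorem \ref{main}. For Wiener measure, direct differentiation gives Proposition \ref{bracket} with $\Theta_t=E_P[|DF|\,|\,\F_t]$. Since $E_P[Z_t/Z_T|\F_t]\le e^{N^2T}$, we have $E_\mu\Theta_t^2\le e^{N^2T}E_\mu|DF|^2$. Also $A_T^2\le N^2T\int_0^T\Theta_t^2dt$. So (ii) holds with
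\[
C_1=T(1+N\sqrt T)^2e^{N^2T}\le2Te^{2N^2T}.
\]
Under $\mu^\omega$, the path after $\tau$ is a Brownian motion with a drift bounded by $N$. Under a measure $\nu$ with $H:=H(\nu|\mu^\omega)<\infty$, it has an additional drift $q$ with $E_\nu\int|q|^2dt\le2H$; see \cite{Leo}. Comparing both laws with the stopped path continued by a Brownian motion, we get $\W_2(\nu,\mu^\omega)\le2NT+\sqrt{2TH}$. So (iii) holds with $C_2=4T(1+2N^2T)\le4Te^{2N^2T}$. Proposition \ref{upgrade} gives the result.
\end{proof}

\end{document}
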